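\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\title{Multi-Quasiparticle Branch Points of a Fully Summed Thermal Self-Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal self-energy of a melonic (large-$N$) scalar theory on a three-dimensional lattice is summed to all orders and continued into the lower half of the complex energy plane. For any prescribed $L$, the following is proved in a range of fixed, weak couplings. The perturbative thresholds disappear, and the full propagator has a damped pole at $\omega=\E(k)$. At small momentum the full self-energy has a branch point at $n\E(k/n)$ for every $2\le n\le L$. It also has one for every mixed state of $a$ emitted and $b$ absorbed quasiparticles with $a+b=n$, even though the group velocity is complex. The discontinuities obey exact cutting rules, rise with the power $(3n-5)/2$, and do not vanish.
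\end{abstract}

\maketitle

\section{Introduction}

The diagrams of thermal perturbation theory have branch points on the real energy axis, at thresholds fixed by the mass in the free propagator. Weldon [1] argued that summation moves them. If the full retarded propagator has a damped pole at $\omega=\E(k)$, the two- and three-particle thresholds should lie at $2\E(k/2)$ and $3\E(k/3)$. His evidence was a calculation through two loops with each propagator replaced by a postulated pole. This paper proves the statement for a fully summed self-energy, extends it to states with any number of emitted and absorbed quasiparticles, and determines the discontinuities.

\subsection{Example at One Loop}

Let $\omega$ denote energy and $k,p$ three-momenta. Suppose that $\E(p)=\E_0+p^2/2\mu$ with $\im\mu>0$, so that the damping grows with momentum. A state with one emitted and one absorbed quasiparticle has the time dependence
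\begin{equation}
\int\!\frac{d^3p}{(2\pi)^3}\,e^{-it[\E(p)-\E^*(k-p)]}
=\Big(\frac{|\mu|^2}{4\pi t\,\im\mu}\Big)^{3/2}e^{-it\E_{11}},\qquad
\E_{11}=\E_0-\E_0^*+\frac{k^2}{2(\mu-\mu^*)}. \tag{1.1}
\end{equation}
The tail $t^{-3/2}$ corresponds to a square-root branch point at $\omega=\E_{11}$. The stationary momentum $p=\mu k/(\mu-\mu^*)$ is in general complex, so a search among real momenta would miss it.

Such a calculation leaves three questions about the full theory unanswered. The pole has been assumed. The cut it produces must be fed back into every internal line, where it might shift the threshold or create new poles with thresholds of their own. Finally, different diagrams share the same threshold, and their complex discontinuities might cancel.

\subsection{The Summed Theory}

The closest earlier result is Weldon's second paper [2]. Still using pole propagators, he found the branch points $n\E(k/n)$ for all $n$ and essential singularities on the light cone. He found mixed emission-absorption thresholds at finite momentum for real group velocity, and argued that they are absent when it is complex.

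Analogous branch points occur in fluctuating hydrodynamics, at $-iDk^2/n$ for $n$ diffusive modes [3-5] and for pairs involving a gapped mode [6]. Wang and Pu [7] solved the Landau equations for prescribed dispersion relations at arbitrary loop order. The rule that effective masses add, seen in (1.1), belongs to this line of work. Abbasi [8] found square-root branch points at sums of two quasinormal frequencies, including mixed pairs at zero momentum, in a one-loop holographic calculation. These works all take the poles as input and analyze diagrams one at a time. For the melonic equations without spatial extent, numerical work finds poles and no cuts [9].

Here all three questions are answered for a closed, translation-invariant theory whose damping comes from its own collisions. Neither the pole nor its analyticity in momentum is assumed. The grouping of singularities by particle number resembles that of Minlos for stochastic spin dynamics [10], and the local contour deformation is the usual saddle-point construction in several variables [11].

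Sec.~II defines the theory and states the theorem. Sec.~III constructs the real-time solution and its pole. Sec.~IV confines the $n$-quasiparticle singularities to separate rectangles. Sec.~V finds the branch points, the cutting rules, and the threshold coefficients. Sec.~VI discusses the scope of the result. Three appendices contain the estimates.

\section{Self-Consistent Propagators}

\subsection{Euclidean Space}

The field is a real scalar on $\mathbb Z^3$, with continuous time and temperature $T=1/\beta$. Its free dispersion relation is
\begin{equation}
\epsilon(k)^2=m^2+4\sum_{i=1}^3\sin^2(k_i/2),\qquad m>0,\qquad \epsilon_{\max}^2=m^2+12. \tag{2.1}
\end{equation}
The symbol $\int_p$ means $\int d^3p/(2\pi)^3$ over $[-\pi,\pi]^3$. The norms used are $|x|=\sum_i|x_i|$ and $|k|=\max_i|k_i|$. With $\omega_l=2\pi lT$, the full propagator satisfies
\begin{equation}
{\cal D}(i\omega_l,k)=\frac1{\omega_l^2+\epsilon^2+\Pi_E(i\omega_l,k)},\qquad
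\Pi_E(\tau,x)=-P\big({\cal D}(\tau,x)\big),\qquad
P(y)=\frac{g^2}2y^2+\lambda^2y^q. \tag{2.2}
\end{equation}
The $g^2$ term is the $\phi^3$ integral equation of Ref.~[1] with full propagators and a bare vertex. The $\lambda^2$ term is its counterpart for a $\phi^{q+1}$ vertex, which supplies the collisions. Equation (2.2) sums the melonic diagrams. These form the leading order at large $N$ for an $N$-component field with random couplings that are constant in space and time [12,13]. The theory is defined by this series.

{\it Convergence:} On the ball $\sup|\Pi_E(i\omega_l,k)|\le m^2/2$ one has $|{\cal D}|\le(\omega_l^2+m^2/2)^{-1}$. Hence ${\cal D}(\tau,x)$ is bounded and Lipschitz in $\Pi_E$ in both the $L^2$ and $L^\infty$ norms. It follows that $P({\cal D})$ is bounded and Lipschitz in $L^1$, with constants $O(|g|^2+|\lambda|^2)$. For small complex couplings, (2.2) is therefore a contraction of the ball. Its fixed point is holomorphic in $g^2$ and $\lambda^2$ and is the sum of the series.

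\subsection{Minkowski Space}

A hat denotes the one-sided transform $\hat F(\omega)=\int_0^\infty dt\,e^{i\omega t}F(t)$. Let $\Pi_R(t,x)$ be real and invariant under the cubic group, and let $\Pi_R(\omega,k)$ be its one-sided transform in time and Fourier transform in space. With $n_B(\omega)=(e^{\beta\omega}-1)^{-1}$, the real-time equations are
\begin{align}
D_R(\omega,k)&=[\omega^2-\epsilon^2-\Pi_R(\omega,k)]^{-1}, \tag{2.3}\\
G(\omega,k)&=i[1+n_B(\omega)]\,[D_R(\omega,k)-D_R(-\omega,k)], \tag{2.4}\\
S(t,x)&=P\big(G(t,x)\big),\qquad \Pi_R(t,x)=2\,\im S(t,x)\quad(t>0). \tag{2.5}
\end{align}
Here $G$ and $S$ are the Wightman propagator and self-energy, and $G(\omega,k)$, $S(\omega,k)$ are two-sided transforms. Equation (2.4) gives $G(-\omega,k)=e^{-\beta\omega}G(\omega,k)$. Products in space-time inherit this KMS property, so
\begin{equation}
\Pi_R(\omega,k)=\Pi_R(-\omega,k)-i(1-e^{-\beta\omega})S(\omega,k). \tag{2.6}
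\end{equation}

Read in order, (2.3)--(2.5) define a map $\Phi$ from one retarded self-energy to the next. For the self-energies used below, $D_R$ has no pole in the closed upper half-plane and $S$ is integrable. The usual spectral representation [14] then gives ${\cal D}(\tau,x)=G(-i\tau,x)$ and $\Pi_E(i\omega_l,k)=\Pi_R(i|\omega_l|,k)$. Thus $\Phi$ acts on the Matsubara values as one iteration of (2.2).

\subsection{Statement of Results}

The pole will be shown to be holomorphic in $k$, with $\E(k)=\E(0)+k^2/2\mu+O(k^4)$ and $\im\mu>0$. Put $\E_+=\E$ and $\E_-(k)=-\E(k^*)^*$. For a small complex velocity $u$, define $p_\pm(u)$ by $\nabla\E_\pm(p_\pm)=u$. The threshold for $a$ emissions and $b$ absorptions is defined by
\begin{equation}
k=a\,p_+(u)+b\,p_-(u),\qquad \E_{ab}(k)=a\,\E_+(p_+)+b\,\E_-(p_-). \tag{2.7}
\end{equation}
The matrix $M_{ab}=\partial k/\partial u$ equals $a\mu-b\mu^*$ at $u=0$. This has positive imaginary part, so (2.7) defines a holomorphic function near $k=0$. It satisfies $\nabla\E_{ab}=u$ and
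\begin{equation}
\E_{n0}(k)=n\,\E(k/n),\qquad
\E_{ab}(k)=a\E(0)-b\E(0)^*+\frac{k^2}{2(a\mu-b\mu^*)}+O(k^4). \tag{2.8}
\end{equation}

Three further quantities are needed:
\begin{equation}
\chi_{ab}=\det\Big(\frac{M_{ab}}{2\pi i}\Big)^{1/2},\qquad
f_\pm=[1+n_B(\E_\pm)]\mathop{\rm Res}_{\omega=\E_\pm}D_R,\qquad
D_{ab}=D_R\big(\E_{ab}(k),k\big). \tag{2.9}
\end{equation}
At $u=0$ the root is the principal value of $[(a\mu-b\mu^*)/2\pi i]^{3/2}$. For $a+b\ge2$, threshold amplitudes are defined recursively by
\begin{equation}
{\cal A}_{ab}=\frac{g^2}2\sum y_{a'b'}\,y_{a''b''},\qquad
y_{ab}=D_{ab}^2\,{\cal A}_{ab},\qquad y_{10}=y_{01}=1. \tag{2.10}
\end{equation}
The sum runs over ordered splittings $(a,b)=(a',b')+(a'',b'')$ into two nonempty states. All factors in such formulas are evaluated at the same velocity $u$.

{\it Theorem:} Fix an integer $L\ge2$, and let $m$ and $\beta$ satisfy
\begin{equation}
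\frac{\sinh(\beta\epsilon_{\max}/2)}{\epsilon_{\max}}<\frac{L+1}{L}\,\frac{\sinh(\beta m/2)}{m}. \tag{2.11}
\end{equation}
Take $q$ sufficiently large, then $\lambda>0$ sufficiently small, then $g>0$ sufficiently small. The retarded continuation of the summed series solves (2.3)--(2.5) and has the following properties.

(a) For every real $k$, $D_R$ has simple poles at $\E(k)$ and $-\E(k)^*$. The damping $\gamma(k)=-\im\E(k)$ has a unique, nondegenerate minimum $\gamma_0>0$ at $k=0$.

(b) There are disjoint rectangles
\begin{equation}
B_n=\{\,|\re\omega|\le n\Lambda,\ \ n\gamma_0\le-\im\omega\le n\gamma_1\,\},\qquad 1\le n\le L, \tag{2.12}
\end{equation}
and a depth $K_L>L\gamma_1$ such that, for every real $k$, $\Pi_R$ is holomorphic and single-valued for $\im\omega>-K_L$ outside $B_2,\dots,B_L$. In this region $D_R$ has no other poles. In particular, no perturbative threshold on the real axis survives.

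(c) There is an $\eta>0$ such that, for small real $k$ and $2\le n\le L$, $\Pi_R$ continues through the upper edge of $B_n$ down to $\im\omega=-n\gamma_0-\eta$. Its only singularities there are the $n+1$ branch points $\E_{ab}(k)$ with $a+b=n$. Draw their cuts vertically downward and put $\nu=3(n-1)/2$. The discontinuity (right minus left) at $\omega=\E_{ab}(k)-is$ is
\begin{equation}
{\rm Disc}\,\Pi_R=2\pi\,(1-e^{-\beta\E_{ab}})\,{\cal A}_{ab}\,
\frac{(\chi_{10}f_+)^a(\chi_{01}f_-)^b}{\chi_{ab}}\,
\frac{s^{\nu-1}}{\Gamma(\nu)}\,\big[1+O(s^{1/2})\big], \tag{2.13}
\end{equation}
and the coefficient is nonzero.

Condition (2.11) holds for any mass at high enough temperature, and at any temperature for large enough mass. The deeper rectangles are reached by passing around the ends of the shallower ones. This is the sheet on which the loop momenta can be kept real.

\section{Quasiparticle Pole}

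\subsection{Admissible Self-Energies}

Let $\ell=1+|t|+|x|$ and
\begin{equation}
\|F\|_{K,\kappa}=\sum_x\int_0^\infty\!dt\;\ell^3e^{Kt+\kappa|x|}\,|F(t,x)|. \tag{3.1}
\end{equation}
This norm bounds the transform of $F$ and its first three derivatives for $\im\omega\ge-K$ and $|\im k|\le\kappa$.

The free Wightman function obeys $|G_0|\le C\ell^{-1/3}$ by (A1). Take $q\ge23$ and $q\ge2(L+2)$. Then $\Pi_0=2\,\im G_0^q$ has finite norm $\|\Pi_0\|_{0,0}$. The golden-rule damping is $\lambda^2\bar\gamma$, where
\begin{equation}
\bar\gamma(k)=-\im\Pi_0\big(\epsilon(k),k\big)/2\epsilon(k). \tag{3.2}
\end{equation}
Appendix B shows that for large $q$ this function has a unique, nondegenerate, positive minimum at $k=0$, and that
\begin{equation}
\max\bar\gamma<\frac{L+1}L\,\bar\gamma(0)\le\frac32\,\bar\gamma(0). \tag{3.3}
\end{equation}
Fix such a $q$ and set
\begin{equation}
h=\lambda^2\bar\gamma(0),\qquad K=1.7\,h,\qquad\kappa=h/100. \tag{3.4}
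\end{equation}
Throughout, $\lambda$ is small enough that $(L+2)h<\pi T$.

Let ${\cal X}$ be the set of real, cubic-invariant functions $\Pi_R(t,x)$ with
\begin{equation}
\|\Pi_R\|_{K,\kappa}\le(\|\Pi_0\|_{0,0}+1)\lambda^2,\qquad
\|\Pi_R-\lambda^2\Pi_0\|_{0,0}\le mh/100. \tag{3.5}
\end{equation}
For small $\lambda$ it contains $\lambda^2\Pi_0$ cut off at a large fixed value of $\ell$. Appendix A proves the following lemma, with constants independent of $\lambda$ and of $\Pi_R\in{\cal X}$.

{\it Lemma 1:} For small $\lambda$, $\im\omega\ge-K$ and $|\im k|\le\kappa$,
\begin{equation}
D_R^{-1}=(\omega-\E_+)(\omega-\E_-)\,[1+O(\lambda^2)],\qquad 0.95\,h\le-\im\E_\pm(k)\le1.55\,h, \tag{3.6}
\end{equation}
where $\E_\pm=\pm\epsilon+O(\lambda^2)$ is holomorphic in $k$. For $t\ge0$,
\begin{gather}
G(t,k)=G_1(t,k)+O\big(\lambda^2|\ln\lambda|\,e^{-Kt}\big),\qquad G_1=f_+e^{-i\E_+t}+f_-e^{-i\E_-t}, \tag{3.7}\\
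|G(t,x)|\le Ce^{-0.9ht}\min\big(\ell^{-1/3},\,e^{-\kappa|x|}\big). \tag{3.8}
\end{gather}
At each $(t,x)$, $G\to G_0$ uniformly on ${\cal X}$ as $\lambda\to0$.

\subsection{Solution of the Real-Time Equations}

Write $\Phi(\Pi_R)=\Pi^{(2)}+\Pi^{(q)}$ according to the two terms of $P$. Use the exponential bound in (3.8) for one factor of $G$ and the power bound for the others. This gives
\begin{equation}
\ell^3e^{(L+2)ht+\kappa|x|}\,|G|^q\le C\ell^{\,3-(q-1)/3}, \tag{3.9}
\end{equation}
which is integrable over space-time. By dominated convergence, as $\lambda\to0$,
\[
\|\lambda^{-2}\Pi^{(q)}\|_{K,\kappa}\to\|\Pi_0\|_{0,0},\qquad
\|\lambda^{-2}\Pi^{(q)}-\Pi_0\|_{0,0}\to0
\]
uniformly on ${\cal X}$. The exponential bound also gives $\|\Pi^{(2)}\|_{K,\kappa}\le Cg^2h^{-7}$, which is $O(\lambda^4)$ for $g\le\lambda^9$. Hence both $\Phi(\Pi_R)$ and $\Pi^{(q)}$ lie in ${\cal X}$.

Now iterate $\Phi$ from any element of ${\cal X}$. The Matsubara values converge by Sec.~IIA. The iterates are uniformly bounded and holomorphic for $\im\omega>-K$. A bounded holomorphic function on a half-plane is determined by its values at $2\pi ilT$, $l\ge1$, because $\sum1/l$ diverges. By Montel's theorem the iterates therefore converge throughout the half-plane.

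By (3.6) and dominated convergence in $\omega$, the functions $G(t,x)$ converge as well. The bounds above then make the self-energies converge in the norm (3.1). The limit is a fixed point of $\Phi$ in ${\cal X}$, and it is the unique bounded continuation of the Euclidean sum.

For real $k$, differentiate $\E^2=\epsilon^2+\Pi_R(\E,k)$ twice and use $\|\Pi_R-\lambda^2\Pi_0\|_{0,0}=o(\lambda^2)$. The result is
\begin{equation}
\gamma=\lambda^2[\bar\gamma+o(1)]\quad\hbox{in the $C^2$ norm}, \tag{3.10}
\end{equation}
uniformly in $g\le\lambda^9$. Since $\gamma$ is even, its minimum stays at $k=0$, and $\gamma(k)\ge\gamma_0+c\lambda^2k^2$ on the Brillouin zone. Cubic symmetry makes the Hessian of $\E$ at $k=0$ a multiple $1/\mu$ of the identity, and the nondegenerate minimum gives $\im\mu>0$. This proves (a).

\section{Multi-Quasiparticle Cuts}

In this section $\lambda$ is fixed. Constants may depend on it but not on $g$.

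\subsection{Geometry}

Set $\Lambda=\epsilon_{\max}+1$. By (3.3) and (3.10) there is a $\gamma_1>\max\gamma$ with $L\gamma_1<(L+1)\gamma_0$, both with margins independent of $g$. Because $|\partial_i\epsilon|\le1$ at real momenta, $|\E_\pm(k)-\E_\pm(\re k)|\le4|\im k|$.

For complex $k$, let $B_n(k)$ be the rectangle (2.12) with its upper edge raised by $4|\im k|$. For real $p$ these rectangles add:
\begin{equation}
B_i(p)+B_j(k-p)=B_{i+j}(k). \tag{4.1}
\end{equation}
Restrict to a tube $|\im k|\le\kappa_1\le\kappa$ and define
\begin{equation}
K_n=(n+1)(\gamma_0-4\kappa_1). \tag{4.2}
\end{equation}
Choose $\kappa_1$ so small that $K_L>L\gamma_1$ and that $\E_\pm(k)$ keeps a fixed distance from the sides and bottom of $B_1(k)$. For $1\le n\le L$, the line $\im\omega=-K_n$ then runs strictly between $B_n(k)$ and $B_{n+1}(k)$. Also $K<K_1$.

By (3.9), $\|\Pi^{(q)}\|_{(L+2)h,\kappa}=O(\lambda^2)$. The factorization (A2) therefore applies to $\Pi^{(q)}$ down to the depth $(L+2)h>K_L$:
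\begin{equation}
\omega^2-\epsilon^2-\Pi^{(q)}(\omega,k)=(\omega-\E_+^{(q)})(\omega-\E_-^{(q)})\,[1+O(\lambda^2)]. \tag{4.3}
\end{equation}
The two zeros lie at depth at most $1.55h$, since $\Pi^{(q)}\in{\cal X}$. Thus (4.3) has modulus at least $c(1+|\omega|^2)$ for $K\le-\im\omega\le K_L$.

\subsection{Induction on the Number of Quasiparticles}

The claim is that, for $0\le n\le L$ and $k$ in the tube,
\begin{equation}
G(t,k)=\sum_{j=1}^nG_j(t,k)+R_n(t,k),\qquad|R_n|\le Ce^{-K_nt}. \tag{4.4}
\end{equation}
Here $G_1$ is the pole term in (3.7). For $j\ge2$, $\hat G_j$ is holomorphic in $(\omega,k)$ outside $B_j(k)$ and is bounded there by $C/(1+|\omega|)$. Inverting the transform on a contour tight around $B_j(k)$ gives $|G_j|\le Ce^{-(j\gamma_0-4|\im k|)t}$.

The case $n=0$ follows from (3.7), which also gives $|G(t,p)|\le Ce^{-\gamma_0t}$ for real $p$. Assume the claim for $n-1$.

{\it Products:} For $2\le j\le n$ put
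\begin{equation}
S_j(t,k)=\frac{g^2}2\sum_{i=1}^{j-1}\int_pG_i(t,p)\,G_{j-i}(t,k-p). \tag{4.5}
\end{equation}
The rest of $g^2G^2/2$ consists of products $G_iG_j$ with $i+j>n$, together with
\[
\frac{g^2}2\int_p[2G-R_{n-1}](t,p)\,R_{n-1}(t,k-p).
\]
All of these are bounded by $Cg^2e^{-(K_n+4\kappa_1)t}$, so their transforms are holomorphic and $O(g^2)$ for $\im\omega\ge-K_n$.

The transform of a term in (4.5) has one of three forms, according to whether two, one, or none of its factors are pole terms:
\begin{gather}
\int_p\frac{i\,f_\pm(p)f_{\pm'}(k-p)}{\omega-\E_\pm(p)-\E_{\pm'}(k-p)},\qquad
\int_pf_\pm(p)\,\hat G_{j-1}\big(\omega-\E_\pm(p),k-p\big),\nonumber\\
\int_p\oint\frac{d\omega'}{2\pi}\,\hat G_i(\omega',p)\,\hat G_{j-i}(\omega-\omega',k-p). \tag{4.6}
\end{gather}
A shift of the periodic $p$ contour has been used to put the real momentum on the pole factor. The last contour is clockwise and tight around $B_i(p)$.

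By (4.1), all three are holomorphic outside $B_j(k)$. The second and third are bounded there by the induction hypothesis. In the first, the zero of the denominator lies at least $\gamma(p)-\gamma_0\ge cp^2$ below the upper edge of $B_2(k)$, and a fixed distance from the other edges. It is thus bounded by a multiple of $\int_p1/p^2$, which is finite in three dimensions. Consequently $|\hat S_j|\le Cg^2/(1+|\omega|)$ outside $B_j(k)$.

{\it Absence of New Poles:} By (2.5), $\Pi_R=-i[\hat S(\omega,k)-\hat S(-\omega^*,k^*)^*]$, and the rectangles are symmetric under this reflection. Hence $\Pi^{(2)}$ is holomorphic and bounded by $Cg^2$ for $\im\omega\ge-K_n$ outside $B_2(k),\dots,B_n(k)$. For small $g$, comparison with (4.3) gives
\begin{equation}
|D_R^{-1}|\ge\tfrac12c\,(1+|\omega|^2) \tag{4.7}
\end{equation}
in the part of this region below depth $K$. The bound holds right up to the edges of the rectangles. Above depth $K$, Lemma 1 applies.

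{\it The Next Term:} Lower the contour in the Fourier inversion of (2.4) to $\im\omega=-K_n$. No pole of $n_B$ contributes, because the one at $\omega=0$ is canceled and $K_n<2\pi T$. The horizontal line gives $R_n$, and the two poles give $G_1$. A clockwise loop around $B_j(k)$ gives
\begin{equation}
G_j(t,k)=\oint\frac{d\omega}{2\pi}\,e^{-i\omega t}\,G(\omega,k). \tag{4.8}
\end{equation}
Near $B_n(k)$, $\hat G_n$ differs from $G(\omega,k)$ by a Cauchy integral over a fixed larger loop. It is therefore bounded by (4.7), and it falls as $1/\omega$ at infinity. This closes the induction and proves (b).

{\it Two-Quasiparticle Cuts:} Equations (2.6) and (4.6) show that near $B_2$, for every real $k$,
\begin{equation}
\Pi_R=\frac{g^2}2\sum_{\pm,\pm'}\int_pf_\pm(p)f_{\pm'}(k-p)\,\frac{1-e^{-\beta\psi}}{\omega-\psi}+\hbox{holomorphic}, \tag{4.9}
\end{equation}
where $\psi=\E_\pm(p)+\E_{\pm'}(k-p)$. The four physical one-loop integrals of Ref.~[1], evaluated with the exact poles and residues, are thus the entire singular part in $B_2$.

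\section{Branch Points and Discontinuities}

From here on $g$ is also fixed.

\subsection{Threshold Form}

Let $F(t,k)$ be holomorphic in $k$ near the real Brillouin zone. It will be said to have {\it threshold form of order $n$} if two conditions hold.

(T1) Every real $k\ne0$ has a complex neighborhood on which $F=O(e^{-(n\gamma_0+\eta)t})$ for some $\eta>0$.

(T2) For every $\Theta>0$ there are $r,\eta>0$ and a complex neighborhood of $k=0$ on which
\begin{equation}
F(t,k)=\sum_{a+b=n}e^{-i\E_{ab}(k)t}\int_0^r\!ds\,e^{-st}\sigma_{ab}(s,k)+O\big(e^{-(n\gamma_0+\eta)t}\big). \tag{5.1}
\end{equation}
For $n\ge2$, $\sigma_{ab}$ is holomorphic in $k$ and in $s$ for $0<|s|\le r$ and $|\arg s|<\Theta$, on the Riemann surface of the logarithm. It satisfies, uniformly,
\begin{equation}
\sigma_{ab}=s^{\nu-1}\Big[\frac{w_{ab}(k)}{\Gamma(\nu)}+O(|s|^{1/2})\Big],\qquad\nu=\tfrac32(n-1). \tag{5.2}
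\end{equation}
For $n=1$, $\sigma_{ab}=w_{ab}(k)\delta(s)$, with the full weight of the delta function in the integral.

The length $r$ may always be reduced, at the cost of reducing $\eta$ and the neighborhood. By part (a), $G_1$ has threshold form with $w_{10}=f_+$ and $w_{01}=f_-$. Appendix C proves the next two lemmas.

{\it Lemma 2:} If $F'$ and $F''$ have threshold form of orders $n'$ and $n''$, then $\int_pF'(t,p)F''(t,k-p)$ has threshold form of order $n'+n''$. For small $s$ its density is
\begin{equation}
\sigma_{ab}(s,k)=\sum\int\!\frac{d^3\zeta}{(2\pi)^3}\,J\!\int_0^\infty\!\!ds'ds''\,
\delta(s-s'-s''-\zeta^2)\,\sigma'_{a'b'}(s',p)\,\sigma''_{a''b''}(s'',k-p). \tag{5.3}
\end{equation}
The sum is over splittings of $(a,b)$ into parts of sizes $n'$ and $n''$. The vector $\zeta$ is real, $J=\det(\partial p/\partial\zeta)$, and $p(\zeta,k)$ is the complex surface (C1), on which
\[
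\E_{a'b'}(p)+\E_{a''b''}(k-p)=\E_{ab}(k)-i\zeta^2.
\]
The leading coefficients, at a common velocity, obey
\begin{equation}
\chi_{ab}\,w_{ab}=\sum(\chi_{a'b'}w'_{a'b'})(\chi_{a''b''}w''_{a''b''}). \tag{5.4}
\end{equation}

{\it Lemma 3:} For $n\ge2$, the transform of a term in (5.1) is
\[
{\cal C}(z)=\int_0^r\frac{\sigma_{ab}(s,k)\,ds}{s+z},\qquad\omega=\E_{ab}(k)+iz.
\]
For any $\Theta'<\Theta$ it continues to $|\arg z|<\pi+\Theta'$ at small $|z|$, and there
\begin{equation}
{\cal C}(z)={\cal C}(0)+O(|z|^{1/2}),\qquad {\cal C}(se^{-i\pi})-{\cal C}(se^{i\pi})=2\pi i\,\sigma_{ab}(s,k). \tag{5.5}
\end{equation}

\subsection{Cutting Rules}

Suppose that $G_1,\dots,G_{n-1}$ have threshold form, where $2\le n\le L$. By (4.5) and Lemma 2, so does $S_n$. Call its densities $\sigma^S_{ab}$.

Every contribution to $S(\omega,k)$ other than $\hat S_n$ is holomorphic near $B_n$. This includes the integral over negative times, and the same is true of $\Pi_R(-\omega,k)$. Equation (2.6) therefore gives
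\begin{equation}
\Pi_R=-i(1-e^{-\beta\omega})\,\hat S_n+\hbox{a function holomorphic in $(\omega,k)$ near $B_n$}. \tag{5.6}
\end{equation}
For small $k$, Lemma 3 shows that $\Pi_R$ continues a distance $\eta$ into $B_n$, apart from vertical cuts below the points $\E_{ab}(k)$. These cuts are disjoint, since their real parts are near $(a-b)\,\re\E(0)$. Across each of them,
\begin{equation}
{\rm Disc}\,\Pi_R=2\pi(1-e^{-\beta\omega})\,\sigma^S_{ab}(s,k),\qquad\omega=\E_{ab}(k)-is. \tag{5.7}
\end{equation}

It remains to show that $G_n$ has threshold form. For real $k$, $D_R^{-1}$ is continuous up to the upper edge of $B_n$, and by (4.7) it does not vanish there. If $k\ne0$, (T1) makes it jointly holomorphic across that edge. The top of the loop in (4.8) can then be lowered into $B_n$, uniformly for nearby complex momenta. This proves (T1) for $G_n$.

Near $k=0$ the same argument applies away from the thresholds. At a threshold, (5.5) gives
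\begin{equation}
D_R=D_{ab}+O(|z|^{1/2}) \tag{5.8}
\end{equation}
on the whole sector $|\arg z|<\pi+\Theta'$, with $D_{ab}$ finite and nonzero by (4.7). So no pole is met when the top of the loop is lowered and wrapped around the cuts.

Let $D_R^{\rm r}$ and $D_R^{\rm l}$ be the values on the right and left of a cut. Then ${\rm Disc}\,D_R=D_R^{\rm r}D_R^{\rm l}\,{\rm Disc}\,\Pi_R$. Insert this in (2.4) and use (5.7) and $(1+n_B)(1-e^{-\beta\omega})=1$. The wrapped parts of (4.8) take the form (5.1) with
\begin{equation}
\sigma^G_{ab}(s,k)=D_R^{\rm r}\,D_R^{\rm l}\;\sigma^S_{ab}(s,k). \tag{5.9}
\end{equation}
The horizontal part is the error term. The two factors in (5.9) are the values at $z=se^{\mp i\pi}$, so they continue to $|\arg s|<\Theta'$. Since $\Theta$ was arbitrary, $G_n$ has threshold form, with $w^G_{ab}=D_{ab}^2w^S_{ab}$. This completes the induction.

Equations (5.3), (5.7) and (5.9) are exact cutting rules. They express each complex discontinuity through those with fewer quasiparticles and the full retarded propagator. Rules of this kind were left open in Ref.~[1].

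\subsection{Threshold Coefficients}

Combining (4.5), (5.4) and $w^G_{ab}=D_{ab}^2w^S_{ab}$ gives, by induction,
\begin{equation}
\chi_{ab}\,w^S_{ab}={\cal A}_{ab}\,(\chi_{10}f_+)^a(\chi_{01}f_-)^b. \tag{5.10}
\end{equation}
With (5.7) this is the coefficient in (2.13). The first amplitudes are
\begin{equation}
{\cal A}_{20}=\tfrac12g^2,\qquad{\cal A}_{11}=g^2,\qquad
{\cal A}_{30}=\tfrac12g^4D_{20}^2,\qquad{\cal A}_{21}=g^4\big(D_{11}^2+\tfrac12D_{20}^2\big). \tag{5.11}
\end{equation}
The factors $f_\pm$ and $\chi_{ab}$ are nonzero. So is $1-e^{-\beta\E_{ab}}$, because $0<n\gamma_0<2\pi T$. By continuity it suffices to show that ${\cal A}_{ab}\ne0$ at $k=0$.

{\it Absence of Cancellations:} Since $\Pi^{(2)}=O(g^2)$, the zeros in (4.3) differ from $\E_\pm$ by $O(g^2)$. For $g$ small enough relative to $\lambda$, therefore,
\[
D_{ab}^{-1}=(\E_{ab}-\E_+)(\E_{ab}-\E_-)\,[1+O(\lambda^2)].
\]
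At $k=0$ one has $\E_\pm=\pm E_0-i\gamma_0$ with $E_0=m+O(\lambda^2)$, and $\E_{ab}=(a-b)E_0-i(a+b)\gamma_0$. It follows that
\begin{equation}
D_{ab}^2=[1+O(\lambda^2)]\times
\begin{cases}
\big[(a-b)^2-1\big]^{-2}m^{-4}, & |a-b|\ne1,\\[2pt]
-\big[2m(a+b-1)\gamma_0\big]^{-2}, & |a-b|=1.
\end{cases} \tag{5.12}
\end{equation}
Lines of the second kind are nearly on shell and will be called resonant.

Iterating (2.10) writes ${\cal A}_{ab}$ as a finite sum over rooted binary trees with $a$ emitted and $b$ absorbed leaves. Each internal line carries a factor $D_{a'b'}^2$. A tree with $j$ resonant lines contributes
\[
g^{2(n-1)}\,(-\gamma_0^{-2})^j\,c\,[1+O(\lambda^2)],
\]
where $c>0$ depends only on the tree and on $m$. The trees with the largest $j$ all have the same sign. Since $\gamma_0=O(\lambda^2)$, they dominate for small $\lambda$. Hence ${\cal A}_{ab}\ne0$.

The two continuations around $\E_{ab}(k)$ thus differ, so it is a true branch point. This proves (c).

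\section{Conclusion}

In the summed theory the thresholds $2\E(k/2)$ and $3\E(k/3)$ predicted in Ref.~[1] are exact branch points. They belong to the family $\E_{ab}(k)$, every member of which is present through the prescribed order $L$. Repeated self-energy insertions determine $\E$ and the factors $D_{ab}$. They produce no further shift of the thresholds and no cancellation.

The mixed thresholds occur although the group velocity is complex, so complex velocity does not by itself exclude them as argued in Ref.~[2]. For $k\ne0$ their stationary momenta leave the real axis, as in (1.1). The point $\E_{11}$ lies on the imaginary axis. The points $\E_{b+1,b}(0)=E_0-i(2b+1)\gamma_0$ form a column directly beneath the pole.

The thermal factors in (2.13) combine into a direct process minus its inverse,
\begin{equation}
(1+n_+)^a\,n_-^b-n_+^a\,(1+n_-)^b,\qquad n_+=n_B(\E_+),\quad n_-=n_B(-\E_-). \tag{6.1}
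\end{equation}
By (5.1), each branch point adds to $G(t,k)$ a tail $w^G_{ab}\,t^{-3(n-1)/2}e^{-i\E_{ab}t}$. The advanced self-energy follows from $\Pi_A(\omega,k)=\Pi_R(-\omega,k)$.

The theorem has definite limits. Part (c) concerns small momenta and the top of each rectangle, and the admissible parameters depend on $L$. The high-order vertex is used to make the damping nearly uniform over the Brillouin zone, which keeps the rectangles apart. The lattice removes the infinite momenta responsible for the light-cone singularities of Ref.~[2]. Vertex corrections are absent at large $N$. At finite $N$, hydrodynamic modes are expected to add singularities closer to the real axis [3,4], and nothing is proved here about that case.

\appendix

\section{Decay of the Propagator}

{\it Dispersive Bound:} For periodic $A(k)$,
\begin{equation}
\Big|\int_ke^{ik\cdot x\mp i\epsilon t}A(k)\Big|\le C\ell^{-1/3}\sup\big(|A|+|\nabla A|\big). \tag{A1}
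\end{equation}
The exponent is familiar from the discrete Klein-Gordon chain [15]. To prove it, differentiate (2.1) with respect to $k_1$:
\[
\epsilon\epsilon'=\sin k_1,\qquad\epsilon'^2+\epsilon\epsilon''=\cos k_1,\qquad3\epsilon'\epsilon''+\epsilon\epsilon'''=-\sin k_1.
\]
If $\epsilon''=\epsilon'''=0$, these would force $\sin k_1=\cos k_1=0$. The $k_1$ integral thus splits into a bounded number of intervals, on each of which $|\epsilon''|$ or $|\epsilon'''|$ is bounded below.

Van der Corput's lemma [16] states that if $|\phi^{(j)}|\ge ct$ on an interval, with $j\ge2$, then $|\int e^{i\phi}A|\le Ct^{-1/j}(\sup|A|+\int|A'|)$. This gives (A1) for $|x|\le6|t|$. For $|x|>6|t|$, integrate by parts once along the largest component of $x$. Since $|\partial_i\epsilon|\le1$, the result is $O(1/|x|)$.

{\it The Poles:} Let $k'=\re k$ and
\[
\omega_*=\epsilon(k)+\lambda^2\Pi_0\big(\epsilon(k'),k'\big)/2\epsilon(k').
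\]
Since $|\im\epsilon(k)|\le3\kappa+O(\kappa^2)$, (3.3) places the disc $|\omega-\omega_*|\le h/100$ between the depths $0.95h$ and $1.55h$. By (3.5), the map $\omega\mapsto[\epsilon^2+\Pi_R(\omega,k)]^{1/2}$ sends this disc to within $h/200+O(\lambda^4)$ of its center. Its Lipschitz constant is $O(\lambda^2)$. The fixed point is $\E_+(k)$, which is holomorphic in $k$. Reality of $\Pi_R(t,x)$ gives the second zero $\E_-(k)=-\E_+(k^*)^*$.

Newton's interpolation formula now gives
\begin{equation}
D_R^{-1}=(\omega-\E_+)(\omega-\E_-)H(\omega),\qquad H(\omega)=1-\Pi_R[\omega,\E_+,\E_-]. \tag{A2}
\end{equation}
The bracket is the second divided difference in $\omega$, which is an average of $\frac12\partial_\omega^2\Pi_R$ over a triangle. Therefore $H-1$ and $H'$ are $O(\lambda^2)$ throughout the half-plane in which the norm (3.1) is $O(\lambda^2)$. This proves (3.6).

{\it The Remainder:} Equation (2.4) can be written
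\begin{equation}
G(\omega,k)=\frac{\lambda^2\,U(\omega)}{(\omega^2-\E_+^2)(\omega^2-\E_-^2)},\qquad
U=\frac{i[1+n_B(\omega)][\Pi_R(\omega)-\Pi_R(-\omega)]}{\lambda^2H(\omega)H(-\omega)}. \tag{A3}
\end{equation}
Both $U$ and $U'$ are bounded for $|\im\omega|\le K$, uniformly in $\lambda$. Lower the contour to $\im\omega=-K$. The two residues give $G_1$.

On the new line, subtract from $U$ the linear function that agrees with it at $\E_\pm$. The subtracted term integrates to zero for $t\ge0$, because all four poles lie above the line. What is left is
\[
\lambda^2\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\,\frac{U[\omega,\E_+,\E_-]}{(\omega+\E_+)(\omega+\E_-)}.
\]
The divided difference is bounded, since $U'$ is bounded and $|\E_+-\E_-|\ge m$. The two remaining poles are at distance at least $K$ from the line. The expression is thus $O(\lambda^2|\ln\lambda|e^{-Kt})$, which is (3.7).

{\it Position Space:} Equations (3.6) and (3.7) give $|G(t,k)|\le Ce^{-0.9ht}$ in the tube. Shifting the $k$ contour gives the exponential bound in (3.8).

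For the power bound, apply (A1) to $G_1$ with $A=f_\pm e^{-i(\E_\pm\mp\epsilon)t}$. Implicit differentiation gives $\nabla(\E_\pm\mp\epsilon)=O(\lambda^2)$ and $\nabla f_\pm=O(1)$. Hence
\[
|A|+|\nabla A|\le C(1+\lambda^2t)\,e^{-0.95ht}\le Ce^{-0.9ht}.
\]
The remainder in (3.7) contributes at most
\[
C\lambda^2|\ln\lambda|\,e^{-Kt-\kappa|x|}\le C\lambda^2|\ln\lambda|\,(\kappa\ell)^{-1/3}e^{-0.9ht}\le C\ell^{-1/3}e^{-0.9ht}.
\]
Finally, $\E_\pm$ and $f_\pm$ tend uniformly to their free values as $\lambda\to0$, so $G\to G_0$. This completes Lemma 1.

\section{Golden-Rule Damping Rate}

Define
\begin{equation}
W(t,x)=G_0(t-i\beta/2,x)=\int_p\frac{\cos(p\cdot x)\cos(\epsilon t)}{2\epsilon\sinh(\beta\epsilon/2)}, \tag{B1}
\end{equation}
and let $V_q(\omega,k)$ be the space-time Fourier transform of $W^q$. Shifting the time contour by $\beta/2$ and using (2.6) gives
\begin{equation}
\bar\gamma(k)=\frac{\sinh(\beta\epsilon/2)}{2\epsilon}\,V_q(\epsilon,k). \tag{B2}
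\end{equation}

The ratio $v=W/W(0,0)$ is an average of $\cos(p\cdot x)\cos(\epsilon t)$ with strictly positive weight. So $|v|<1$ except at the origin, and $|v|\le C\ell^{-1/3}$ by (A1). Outside any set $\{x=0,\ |t|<\tau\}$ one therefore has $|v|\le\theta<1$, and the integral of $\ell^2|v|^q$ there is $O(\theta^{q-23})$. Inside this set, for small $\tau$, $v\ge1-Ct^2>0$, and the integral of $v^q$ is at least $cq^{-1/2}$.

After normalization, $v^q$ thus concentrates at the origin, together with its first two moments. Hence $V_q(\omega,k)/V_q(0,0)\to1$ in the $C^2$ norm on compact sets as $q\to\infty$. Up to a positive constant, $\bar\gamma$ tends in $C^2$ to $\sinh(\beta\epsilon/2)/\epsilon$.

This limit has positive derivative with respect to $\epsilon$, and $\epsilon(k)$ has a unique nondegenerate minimum at $k=0$. Since $\bar\gamma$ is even, it inherits that minimum for large $q$. Condition (2.11) then gives (3.3).

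\section{Threshold Integrals}

{\it Proof of Lemma 2:} Let $n=n'+n''$. Given any $\eta'>0$, (T1) and (T2) bound the two factors by $Ce^{-(n'\gamma_0-\eta')t}$ and $Ce^{-(n''\gamma_0-\eta')t}$ on some complex neighborhood of the real zone. If $k\ne0$ is real, at least one of $p$ and $k-p$ is nonzero. Condition (T1) for that factor, with compactness in $p$, gives (T1) for the product.

For $k$ near zero, the same argument puts the region $p^2\ge\rho^2$ into the error term, for any fixed $\rho>0$. Inside the ball insert (5.1) for both factors. For small $\rho$, every term containing an error is again an error. Each remaining term is an integral of $e^{-i\psi t}$ times a bounded holomorphic function of $p$, where
\[
\psi(p,k)=\E_{a'b'}(p)+\E_{a''b''}(k-p).
\]

This phase is stationary when the two velocities agree. By (2.7) that happens at $p_*=a'p_++b'p_-$, and the stationary value is $\E_{ab}(k)$. Taylor's formula gives
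\[
i\psi=i\E_{ab}(k)+(p-p_*)^TA(p,k)\,(p-p_*),
\]
with $A$ symmetric and holomorphic, and $A(p_*,k)=\frac i2(M_{a'b'}^{-1}+M_{a''b''}^{-1})$. At $p=k=0$ it is a scalar $A_0$ with $\re A_0>0$. Thus
\begin{equation}
\zeta=A(p,k)^{1/2}(p-p_*) \tag{C1}
\end{equation}
is a holomorphic coordinate near the origin, in which $\psi=\E_{ab}(k)-i\zeta^2$.

Deform the image of the real ball by
\[
\zeta_\tau(p)=(1-\tau)\,\zeta(p,k)+\tau|A_0|^{1/2}p,\qquad0\le\tau\le1.
\]
On the boundary $p^2=\rho^2$ this is $c_\tau p+O(\rho^2+|k|)$, where $c_\tau$ is bounded away from zero and $|\arg c_\tau|\le\frac12|\arg A_0|<\pi/4$. Take $\rho$ small and then $|k|$ small. The boundary then stays in the region $\re\zeta^2\ge c\rho^2$. By Stokes' theorem, the integral equals one over a ball of real $\zeta$, up to an error of the allowed size.

The time dependence is now $e^{-i\E_{ab}t}e^{-(s'+s''+\zeta^2)t}$. Collecting terms with the same exponent $s$ gives (5.3) for small $s$. Larger $s$ belongs to the error.

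In (5.3) substitute $\zeta=s^{1/2}\xi$, $s'=s\xi'$ and $s''=s\xi''$. The domain of integration no longer depends on $s$, which gives the continuation to $|\arg s|<\Theta$. Replacing $p$ by $p_*$ and the densities by their leading terms changes the bracket in (5.2) by $O(|s|^{1/2})$. The leading term follows from
\begin{equation}
\int\!\frac{d^3\zeta}{(2\pi)^3}\int_0^\infty\!\!ds'ds''\,\delta(s-s'-s''-\zeta^2)\,
\frac{s'^{\,\nu'-1}s''^{\,\nu''-1}}{\Gamma(\nu')\Gamma(\nu'')}
=\frac{s^{\nu-1}}{(4\pi)^{3/2}\,\Gamma(\nu)},\qquad\nu=\nu'+\nu''+\tfrac32. \tag{C2}
\end{equation}
This identity is checked by Laplace transformation. For a factor of order one, $s'^{\,\nu'-1}/\Gamma(\nu')$ is read as $\delta(s')$. Finally, $M_{ab}=M_{a'b'}+M_{a''b''}$ gives
\[
(4\pi)^{-3/2}J\big|_{\zeta=0}=\det\big[2\pi i(M_{a'b'}^{-1}+M_{a''b''}^{-1})\big]^{-1/2}=\frac{\chi_{a'b'}\,\chi_{a''b''}}{\chi_{ab}}.
\]
The roots agree because at $k=0$ each $M/2\pi i$ is a scalar in the right half-plane. This proves (5.4).

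{\it Proof of Lemma 3:} Deform the $s$ contour to run along the ray $\arg s=\phi$, $|\phi|<\Theta$, out to radius $r/2$, and then back along an arc to the real axis. The arc and the rest of the contour give a function holomorphic for $|z|<r/2$. The ray gives one holomorphic for $|\arg z-\phi|<\pi$. Varying $\phi$ provides the continuation.

On closed subsectors $|s+z|\ge c(|s|+|z|)$, and $|\sigma_{ab}|\le C|s|^{1/2}$ because $\nu\ge3/2$. Hence
\[
|{\cal C}(z)-{\cal C}(0)|\le C|z|\int_0^r\frac{ds}{s^{1/2}(s+|z|)}+O(|z|)=O(|z|^{1/2}).
\]
The jump in (5.5) is the Plemelj formula for $s>0$, and it extends to complex $s$ by analyticity.

\end{document}
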